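# Low-Dimensional Skeleta and the First Few Betti Numbers of Semi-algebraic Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Basu's theorem that the Betti numbers $b_0(S),\ldots,b_\ell(S)$ of a semi-algebraic set $S\subset \mathrm R^k$, defined by any Boolean formula in $s$ polynomials of degree at most $d$, can be computed with complexity $(sd)^{k^{O(\ell)}}$. After making $S$ compact, we use a recursion on polynomials to cut out a subset of dimension at most $\ell+1$ with the same cohomology up to degree $\ell$, and we triangulate this subset. The proof uses no contractible covers, roadmap algorithms, spectral sequences or infinitesimals.

## 1. Introduction

Let $\mathrm R$ be a real closed field, and let $\mathcal P\subset \mathrm R[X_1,\ldots,X_k]$ consist of $s$ polynomials of degree at most $d$. A *$\mathcal P$-formula* is a Boolean combination of conditions $P>0$, $P<0$, $P=0$ with $P\in\mathcal P$. The Betti numbers of the set it defines can be read off a triangulation, at a cost doubly exponential in $k$ [SS83]. Singly exponential algorithms were found for $b_0$ by means of roadmaps (see [Canny88, BPR06]), then for $b_1$ [BPR08], and then by Basu [B06] for $b_0,\ldots,b_\ell$ with $\ell$ fixed. We reprove this last theorem.

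**Main Result.** *For every $\ell$ there is an algorithm which, given a $\mathcal P$-formula defining a set $S\subset\mathrm R^k$, computes $b_0(S),\ldots,b_\ell(S)$ with complexity $(sd)^{k^{O(\ell)}}$.*

As usual, complexity counts arithmetic operations and comparisons in the ordered ring generated by the coefficients. Fractions are stored as pairs. We assume without loss that $k,d\ge2$ and $1\le\ell\le k$. All implied constants are absolute.

The proof in [B06] and the later one of Basu and Karisani [BK20] both rest on a theorem of [BPR08], which covers a closed and bounded set by singly exponentially many contractible sets and is proved by running the roadmap algorithm with parameters. Both apply it recursively to intersections of members of the cover. They then assemble the answer from nested double complexes in [B06], and from a recursively defined poset in [BK20].

We use neither the covering theorem nor such an assembly. For compact $S$ we construct a subset $Z$ with $\dim Z\le r$ and $\mathrm H^i(S,Z)=0$ for $i\le r$, which we call an $r$-skeleton. There are two ingredients.

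1. A single quantifier elimination gives a hypersurface $\{\Delta=0\}\subset\mathrm R^j$ away from which the cohomology of the fibres over $\mathrm R^j$ does not change (Lemma 3.2).
2. Fibrewise $r$-skeleta $Z^r_j$ over $\mathrm R^j$ give fibrewise skeleta over $\mathrm R^{j-1}$ by the rule (Proposition 4.2)
$$Z^r_{j-1}=Z^{r-1}_j\cup\bigl(Z^r_j\cap\{\Delta^r_j=0\}\bigr).\tag{1}$$

The polynomial $\Delta_j^r$ depends on $S$ and $Z_j^{r-1}$, but *not* on $Z^r_j$. Eliminations are therefore nested only $r+1$ deep, whereas in a cylindrical decomposition they are nested $k$ deep. This accounts for the exponent $k^{O(\ell)}$.

The plan of computing Betti numbers from skeleta is due to Basu and Percival [BP21, Conjecture 1 and the remark after it]. They constructed skeleta for $r\le1$ and conjectured the general case, with a sharper size bound than we need or prove. For $r=1$, rule (1) is essentially Canny's recursion on silhouettes and critical slices [Canny88]. Basu and Vorobjov [BV07] control fibres through the critical values of a thickening, as we do in Lemma 3.2. The passage to a compact set, which [B06] quotes from [GV05, BPR08], is proved here in full. It uses a variant of the thickenings of Gabrielov and Vorobjov [GV05, GV09].

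Section 2 lists the standard facts we use. Sections 3 and 4 prove the two ingredients. Section 5 contains the subroutines, and Section 6 the algorithm and its analysis. Section 7 has closing comments.

## 2. Mathematical Preliminaries

### 2.1 Semi-algebraic sets

We use basic properties of dimension, and *Hardt's theorem*: the target of a continuous semi-algebraic map has a finite semi-algebraic partition, over each piece of which the map is semi-algebraically trivial [BCR98, §§2.8, 9.3].

It is enough to prove the Main Result for $\mathrm R=\mathbb R$. Indeed, fix $k,s,d,\ell$ and the Boolean structure of the formula, and let the coefficients vary. Hardt's theorem over the real algebraic numbers $\mathbb R_{\rm alg}$ splits the coefficient space into finitely many pieces. On each piece, and over any $\mathrm R$, the set $S$ is semi-algebraically homeomorphic to the extension of one set defined over $\mathbb R_{\rm alg}$. The Betti numbers of $S$ are by definition those of the extension of that set to $\mathbb R$ [B06, §2.1]. Our algorithm touches the coefficients only through arithmetic operations and sign tests. Thus "on this piece the algorithm stops within $\tau$ steps with output $b_0,\ldots,b_\ell$" is a first-order sentence over $\mathbb R_{\rm alg}$, and it transfers from $\mathbb R$ to $\mathrm R$.

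From now on we work over $\mathbb R$, and all sets are semi-algebraic. Let $\pi_j:\mathbb R^k\to\mathbb R^j$ be the projection to the first $j$ coordinates. For $K\subset\mathbb R^k$ and $L\subset\mathbb R^j$ we put $K_L=K\cap\pi_j^{-1}(L)$, and $K_y=K_{\{y\}}$.

### 2.2 Cohomology

We use Čech cohomology with rational coefficients, which agrees with singular cohomology on semi-algebraic sets. An inclusion is an *equivalence* if it induces an isomorphism in cohomology. The following facts are standard [Spanier66, Ch. 6; Bredon97, Ch. II].

**(H1) Continuity.** If $A$ is closed in $E$, then $\mathrm H^*(A)$ is the direct limit of the cohomology of its neighbourhoods in $E$.

**(H2) Mayer–Vietoris.** Let $A,E$ be closed in $A\cup E$, and let $A',E'$ be closed in $A'\cup E'$. If $A\subset A'$, $E\subset E'$ and $A\cap E\subset A'\cap E'$ are equivalences, then so is $A\cup E\subset A'\cup E'$.

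**(H3) Compact supports.** For a compact pair, $\mathrm H^*(E,A)=\mathrm H_c^*(E\setminus A)$. For $W$ closed in a locally compact $U$, there is an exact sequence
$$\mathrm H_c^{i-1}(W)\to \mathrm H_c^i(U\setminus W)\to \mathrm H_c^i(U)\to \mathrm H_c^i(W).$$
Finally, $\mathrm H_c^*$ takes increasing unions of open subsets to direct limits.

## 3. Discriminants

**Definition 3.1.** Let $K\subset\mathbb R^k$ be compact and $1\le j\le k$.

* A *defining function* of $K$ is a proper semi-algebraic $C^2$ function $F:\mathbb R^k\to[0,\infty)$ with zero set $K$.
* A *$j$-discriminant* of $K$ is a non-zero $\Delta\in\mathbb R[X_1,\ldots,X_j]$ such that $K_y\subset K_L$ is an equivalence whenever $L\subset\mathbb R^j$ is a closed segment on which $\Delta$ has no zero, and $y\in L$.

A non-zero multiple of a $j$-discriminant is again one. Write $\nabla'F$ for the gradient of $F$ in $X_{j+1},\ldots,X_k$. It is zero if $j=k$.

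**Lemma 3.2.** *Let $F$ be a defining function of $K$. Then*
$$V=\{(\pi_j(x),F(x)) : \nabla'F(x)=0\}\subset\mathbb R^{j+1}$$
*has empty interior. If a polynomial $Y^eG(X_1,\ldots,X_j,Y)$ vanishes on $V$ and $Y\nmid G$, then $\Delta=G(X_1,\ldots,X_j,0)$ is a $j$-discriminant of $K$.*

**Proof.** The first assertion is Sard's theorem for $\Phi=(\pi_j,F)$, whose set of critical values is $V$. If $V$ had interior, Hardt's theorem would give a semi-algebraic section of $\Phi$ over an open set, with values in the critical points. The section would be differentiable somewhere, and the chain rule would make $d\Phi$ surjective at a critical point.

For the second assertion we use Ehresmann's argument. Let $L$ be a segment with direction $v\in\mathbb R^j$ on which $\Delta$ has no zero. For all small $\varepsilon>0$, the polynomial $G$ has no zero on $L\times\{\varepsilon\}$, so this set misses $V$. Hence $q=|\nabla'F|^2+(F-\varepsilon)^2$ is positive on $\pi_j^{-1}(L)$. On $\{q>0\}$ consider the $C^1$ vector field
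$$\xi=\Bigl(v,\ -\frac{\partial_vF}{q}\,\nabla'F\Bigr),\qquad\text{which satisfies}\qquad \xi F=\frac{\partial_vF}{q}\,(F-\varepsilon)^2 .$$
Its trajectories project to motion with velocity $v$, and the sign of $F-\varepsilon$ is constant along each of them. The set $K^\varepsilon=\{F\le\varepsilon\}$ is compact, so every trajectory through $K^\varepsilon_L$ extends across all of $L$. The flow therefore identifies $K^\varepsilon_L$ with $K^\varepsilon_y\times L$, and $K^\varepsilon_y\subset K^\varepsilon_L$ is an equivalence.

As $\varepsilon\to0$, these sets run through neighbourhood bases of $K_y$ in $\pi_j^{-1}(y)$ and of $K_L$ in $\pi_j^{-1}(L)$. Now apply (H1). $\square$

## 4. Skeleta associated to discriminants

In this section $S\subset\mathbb R^k$ is compact.

**Definition 4.1.** A compact subset $Z\subset S$ is an *$r$-skeleton over $\mathbb R^j$* if, for every $y\in\mathbb R^j$,
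$$\dim Z_y\le r\qquad\text{and}\qquad \mathrm H^i(S_y,Z_y)=0\quad\text{for all } i\le r .$$

The empty set is a $(-1)$-skeleton over every $\mathbb R^j$. The set $S$ itself is an $r$-skeleton over $\mathbb R^k$ for every $r\ge0$. We want skeleta over the point $\mathbb R^0$, and we reach them by lowering $j$ one step at a time.

**Proposition 4.2.** *Let $1\le j\le k$ and $r\ge0$. Let $Z'\subset Z''$ be, respectively, an $(r-1)$-skeleton and an $r$-skeleton over $\mathbb R^j$. Let $\Delta$ be a $j$-discriminant of both $S$ and $Z'$ which vanishes identically on no line parallel to the $X_j$-axis. Then*
$$Z=Z'\cup\bigl(Z''\cap\{\Delta=0\}\bigr)$$
*is an $r$-skeleton over $\mathbb R^{j-1}$.*

**Proof.** Fix $y\in\mathbb R^{j-1}$, and let $C\subset\mathbb R$ be the finite set of roots of $\Delta(y,\cdot)$. Over $(y,t)$, the set $Z$ coincides with $Z''$ if $t\in C$, and with $Z'$ otherwise. Hence $\dim Z_y\le r$.

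For $I\subset\mathbb R$ put $U_I=(S\setminus Z)_{\{y\}\times I}$. Fix $i\le r$. By (H3) we must show that $\mathrm H_c^i(U_{\mathbb R})=0$, and we know that
$$\mathrm H_c^i(U_{\{t\}})=0\ \text{ for }t\in C,\qquad \mathrm H_c^{i-1}(U_{\{t\}})=0\ \text{ for }t\notin C.\tag{2}$$

Let $[a,b]$ be an interval disjoint from $C$, and let $L=\{y\}\times[a,b]$. Since $\Delta$ is a discriminant of $S$ and of $Z'$, the five lemma shows that the restriction
$$\mathrm H^i_c(U_{[a,b]})=\mathrm H^i(S_L,Z'_L)\longrightarrow \mathrm H^i(S_{(y,a)},Z'_{(y,a)})=\mathrm H_c^i(U_{\{a\}})$$
is an isomorphism. So the last map in the exact sequence
$$\mathrm H_c^{i-1}(U_{\{a,b\}})\to \mathrm H_c^i(U_{(a,b)})\to \mathrm H_c^i(U_{[a,b]})\to \mathrm H_c^i(U_{\{a,b\}})$$
is injective. The first term vanishes by (2). Therefore $\mathrm H_c^i(U_{(a,b)})=0$.

Each component of $\mathbb R\setminus C$ is an increasing union of such intervals $(a,b)$, so $\mathrm H_c^i(U_{\mathbb R\setminus C})=0$. Also $\mathrm H_c^i(U_C)=0$ by (2). The exact sequence of the closed subset $U_C\subset U_{\mathbb R}$ now gives $\mathrm H_c^i(U_{\mathbb R})=0$. $\square$

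**Example 4.3.** For the unit sphere $S\subset\mathbb R^3$, one may take $\Delta^r_j=X_1^2+\cdots+X_j^2-1$ in (1). Then $Z_2^r=S$ for $r\ge0$. Next, $Z_1^0$ is the equator $S\cap\{X_3=0\}$, and $Z_1^r=S$ for $r\ge1$. Finally $Z_0^0=\{(\pm1,0,0)\}$, $Z_0^1$ is the equator, and $Z_0^2=S$.

## 5. Algorithmic Preliminaries

### 5.1 Standard algorithms

A formula has *size* at most $N$, where $N\ge2$, if it has at most $N$ atoms, each of degree at most $N$. Sets are given by quantifier-free formulas, and functions by their graphs. We quote three classical algorithms, for input of size $N$ in $n$ variables.

**(A1)** A bounded number of quantifier blocks can be eliminated with complexity and output size $N^{n^{O(1)}}$ [Renegar92; BPR06, Ch. 14].

**(A2)** The realizable sign conditions on the input polynomials can be listed with complexity $N^{O(n)}$ [BPR06, Ch. 13].

**(A3)** A compact set can be triangulated, and its Betti numbers computed, with complexity $N^{2^{O(n)}}$ [SS83; BPR06, Chs. 5, 11].

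We will always have $n=O(k^2)$. Call a computation *elementary* if its complexity and output size are $N^{k^{O(1)}}$. A composition of boundedly many elementary computations is elementary. A *closed formula* is one built from atoms $P\le0$ using $\wedge$ and $\vee$.

**Lemma 5.1.** *Each of the following can be found by an elementary computation:*

1. *a non-zero polynomial vanishing on a given set with empty interior;*
2. *an integer point at which a given non-zero polynomial does not vanish;*
3. *a $j$-discriminant of $K$, given a defining function of $K$;*
4. *a defining function of $K$, given a closed formula for $K$ and a ball containing $K$.*

**Proof.** (1) Multiply the non-zero polynomials in the formula. Near a point where none of them vanishes, the formula has constant truth value. If such a point were in the set, it would be interior.

(2) Search the grid $\{0,\ldots,D\}^n$, where $D$ is the degree.

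(3) Writing out the definition of the derivative describes the set $V$ of Lemma 3.2 with a bounded number of quantifier blocks. Apply (A1), part (1) and Lemma 3.2.

(4) Conjoin the inequality of the ball to the formula. Replace each atom $P\le0$ by $\max(P,0)^3$, each $\wedge$ by a sum, and each $\vee$ by a product. The resulting function is non-negative and $C^2$, and its zero set is $K$. The summand coming from the ball makes it proper. On each realizable sign condition it is a polynomial of degree $O(N^2)$, so (A2) yields its graph. $\square$

### 5.2 Replacement by a compact set

The construction below involves small parameters, which we will choose with the next lemma. Put
$$\Omega(c,D)=\{u\in\mathbb R^n:\ 0<|u_1|\le c,\quad 0<|u_{i+1}|\le|u_i|^{D+1}\ \text{ for } 1\le i<n\}.$$
For a non-zero polynomial $G=\sum a_\beta u^\beta$, written without zero terms, put $c(G)=\min|a_\beta|/\sum|a_\beta|$.

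**Lemma 5.2.** *If $\deg G\le D$ and $c\le c(G)$, then $G$ has no zero in $\Omega(c,D)$.*

**Proof.** On $\Omega(c,D)$ we have $1\ge c\ge|u_1|\ge|u_2|\ge\cdots$. Let $\alpha$ be the least exponent of $G$ in the lexicographic order that compares last coordinates first. Let $\beta$ be another exponent, and let $i$ be the last index with $\beta_i\ne\alpha_i$. Then $|u^{\beta-\alpha}|$ is at most $|u_1|$ if $i=1$, and at most $|u_i||u_{i-1}|^{-D}$ otherwise. In both cases it is at most $c$. Hence $|G(u)u^{-\alpha}-a_\alpha|\le c\sum_{\beta\ne\alpha}|a_\beta|<|a_\alpha|$. $\square$

**Proposition 5.3.** *Given a $\mathcal P$-formula for $S\subset\mathbb R^k$, one can compute, with complexity and output size $(sd)^{k^{O(1)}}$, a defining function of a compact set $T\subset\mathbb R^k$ with $\mathrm H^*(T)\cong\mathrm H^*(S)$.*

**Proof.** The map $x\mapsto x/(1-|x|^2)$ is a homeomorphism from the open unit ball onto $\mathbb R^k$. Pulling back and clearing denominators at most doubles $d$, and adds $1-|X|^2$ to $\mathcal P$. So we may assume that $S$ lies in the closed unit ball $B_0$.

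List the realizable sign conditions $\sigma\in\{0,1,-1\}^{\mathcal P}$ by (A2), and evaluate the formula on each. If none satisfies it, output $1+|X|^2$. Otherwise, for a parameter $\delta$, put
$$h_\sigma=\max_{P\in\mathcal P}\begin{cases}|P|&\text{if }\sigma(P)=0,\\ \max(\delta-\sigma(P)P,\,0)&\text{if }\sigma(P)\neq0.\end{cases}$$
Let $f_\delta$ be the minimum of $h_\sigma$ over the listed $\sigma$ that satisfy the formula, and let $g_\delta$ be the minimum over the other listed $\sigma$. For $\delta>0$, the zeros of $f_\delta$ lie in $S$, and the zeros of $g_\delta$ lie outside $S$. At a point where neither vanishes, $0<|P|<\delta$ for some $P\in\mathcal P$.

Given $u=(\delta_1,\varepsilon_1,\ldots,\delta_{k+1},\varepsilon_{k+1})$, define compact sets by $T_0=\emptyset$ and
$$T_i=T_{i-1}\cup\bigl(B_{i-1}\cap\{f_{\delta_i}\le\varepsilon_i\}\bigr),\qquad B_i=B_{i-1}\cap\{f_{\delta_i}\ge\varepsilon_i\}\cap\{g_{\delta_i}\ge\varepsilon_i\}.$$
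Thus round $i$ accepts points close to a compact part of $S$, discards points close to a compact part of the complement, and leaves $B_i$ undecided. Put $T(u)=T_{k+1}$. We first show that $\mathrm H^*(T(u))\cong\mathrm H^*(S)$ if each coordinate of $u$ is positive and small enough in terms of the earlier ones.

*Each round preserves cohomology.* Fix $\delta>0$ and a compact set $A$, and write $f=f_\delta$, $g=g_\delta$. For small $\varepsilon>0$, the inclusions
$$S\cap A\cap\{f\le\varepsilon\}\ \subset\ A\cap\{f\le\varepsilon\},\qquad\quad S\cap A\cap\{g\ge\varepsilon\}\ \subset\ S\cap A\tag{3}$$
are equivalences. To see this, let $E$ be $A$ or $S\cap A$. By Hardt's theorem, $f|_E$ and $g|_E$ are trivial over some interval $(0,\varepsilon_0)$. Since $g>0$ on $S$, the second inclusion is that of a deformation retract. Likewise, each set $E\cap\{f\le\varepsilon\}$ with $0<\varepsilon<\varepsilon_0$ deformation retracts onto the smaller ones. These sets form a neighbourhood basis in $E$ of the compact set $A\cap\{f=0\}$, which lies in $S$. By (H1), this compact set includes into both sides of the first inclusion by equivalences, which proves the claim.

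We now show by induction that
$$S\cap T_i\subset T_i\qquad\text{and}\qquad S\cap(T_i\cup B_i)\subset S\tag{4}$$
are equivalences. This is trivial for $i=0$. In round $i$, take $\varepsilon=\varepsilon_i$ so small that (3) applies, with $\delta=\delta_i$, to both $A=B_{i-1}$ and $A=B_{i-1}\cap T_{i-1}$. Require also that $\{f\le\varepsilon\}$ and $\{g\le\varepsilon\}$ do not meet in $B_0$.

Applying (H2) to the union that defines $T_i$, with the first inclusion of (3), gives the first half of (4). The disjointness gives
$$T_i\cup B_i=T_{i-1}\cup\bigl(B_{i-1}\cap\{g\ge\varepsilon\}\bigr).$$
So (H2) and the second inclusion of (3) show that $S\cap(T_i\cup B_i)\subset S\cap(T_{i-1}\cup B_{i-1})$ is an equivalence. This gives the second half.

*After $k+1$ rounds nothing is undecided.* Any $k+1$ polynomials in $k$ variables satisfy a non-zero polynomial relation. Fix one relation $G$ for each tuple in $\mathcal P^{k+1}$, and take $c>0$ and $D$ such that Lemma 5.2 applies to all of them. (They need not be computed.)

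Neither $f_{\delta_i}$ nor $g_{\delta_i}$ vanishes on $B_i$. By compactness there is $\eta_i>0$, depending only on $\delta_1,\varepsilon_1,\ldots,\delta_i,\varepsilon_i$, such that each $x\in B_i$ satisfies $\eta_i<|P_i(x)|<\delta_i$ for some $P_i\in\mathcal P$. Require $\delta_1\le c$ and $\delta_{i+1}\le\eta_i^{D+1}$. A point $x\in B_{k+1}$ would then give a zero $(P_1(x),\ldots,P_{k+1}(x))\in\Omega(c,D)$ of one of the relations. Hence $B_{k+1}=\emptyset$, and (4) gives
$$\mathrm H^*(T(u))\cong\mathrm H^*(S\cap T(u))\cong\mathrm H^*(S).$$

*Computing suitable parameters.* Let $n=2k+2$ and
$$\mathcal T=\{(u,x): u\in[0,1]^n,\ x\in T(u)\}.$$
The functions $f_\delta,g_\delta$ are minima of maxima of polynomials in $(\delta,x)$. So $\mathcal T$ is a bounded set with a closed formula of size $(sd)^{O(k)}$. By Lemma 5.1, compute a defining function of $\mathcal T$ and an $n$-discriminant $\Delta$. Put $c'=c(\Delta)$ and $D'=\deg\Delta$.

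The Betti numbers of the fibre $\mathcal T_u$ are locally constant on $\{\Delta\ne0\}$. By Lemma 5.2 they are constant on $\Omega(c',D')\cap(0,1]^n$, which is connected because it is convex in logarithmic coordinates. This set contains points that are successively small in the sense required above. It also contains the explicit point with coordinates $u_i=(c')^{(D'+1)^{i-1}}$. Substitute that point into the defining function of $\mathcal T$, and output the result. $\square$

## 6. Algorithm for the first few Betti numbers

**Algorithm 6.1 (Betti Numbers from a Skeleton).**

**Input:** a $\mathcal P$-formula defining $S\subset\mathbb R^k$, and $\ell$.

**Output:** $b_0(S),\ldots,b_\ell(S)$.

**Procedure:**

*Step 1.* By Proposition 5.3, replace $S$ by a compact set with defining function $F$. Put $m=\ell+1$.

*Step 2.* We compute non-negative polynomials $Q_j^r$, and write $Z_j^r\subset S$ for the set with defining function $F+Q_j^r$. Here superscripts are indices. Start with $Q_j^{-1}=1$ for all $j$, and $Q_k^r=0$ for $0\le r\le m$. For $j=k,k-1,\ldots,1$ do the following.

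* (a) For $0\le r\le m$, compute $j$-discriminants of $S$ and of $Z_j^{r-1}$ by Lemma 5.1(3). Let $\Delta_j^r$ be their product.
* (b) By Lemma 5.1(2), find $a\in\mathbb Z^{j-1}$ such that the top-degree form of $\prod_r\Delta_j^r$ is non-zero at $(a,1)$. Substitute $X_i+a_iX_j$ for $X_i$, for all $i<j$, in $F$ and in all $Q_j^r$ and $\Delta_j^r$.
* (c) For $0\le r\le m$, put
$$Q_{j-1}^r=Q_j^{r-1}\cdot\bigl(Q_j^r+(\Delta_j^r)^2\bigr).$$

*Step 3.* Let $Z=Z_0^m$. By (A1), describe the set $\mathcal B$ of linear maps $\mathbb R^k\to\mathbb R^{2m+1}$ that are not injective on $Z$. By Lemma 5.1(1) and (2), find a linear map $\Lambda\notin\mathcal B$. By (A1), describe $\Lambda(Z)$.

*Step 4.* By (A3), compute and output $b_0(\Lambda(Z)),\ldots,b_\ell(\Lambda(Z))$.

**Proof of correctness.** We show by descending induction on $j$ that $Z_j^{-1}\subset Z_j^0\subset\cdots\subset Z_j^m$, and that each $Z_j^r$ is an $r$-skeleton of $S$ over $\mathbb R^j$. This is clear for $j=k$.

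The substitution in (b) is a linear change of coordinates in $\mathbb R^j$. It permutes the fibres of $\pi_j$ and takes segments to segments. So it preserves the Betti numbers of $S$, the induction hypothesis, and the property of being a $j$-discriminant. After it, each $\Delta_j^r$ has a non-zero constant leading coefficient in $X_j$, and so vanishes identically on no line parallel to the $X_j$-axis.

Since the $Q_j^r$ are non-negative, the formula in (c) says exactly that (1) holds. By Proposition 4.2, $Z^r_{j-1}$ is an $r$-skeleton over $\mathbb R^{j-1}$. The new sets are nested, because (1) gives $Z_{j-1}^{r-1}\subset Z_j^{r-1}\subset Z_{j-1}^r$. This completes the induction.

For $j=0$ we obtain $\dim Z\le m$ and $\mathrm H^i(S,Z)=0$ for $i\le\ell+1$. Hence $b_i(Z)=b_i(S)$ for $i\le\ell$.

Step 3 is the usual generic projection. The set $\mathcal B$ is a projection of
$$\{(x,x',\Lambda): x,x'\in Z,\ x\ne x',\ \Lambda(x-x')=0\},$$
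which has dimension at most $2m+(2m+1)(k-1)<(2m+1)k$. So $\mathcal B$ has empty interior, and Lemma 5.1 applies. Since $Z$ is compact and $\Lambda$ is injective on it, $\Lambda(Z)$ is homeomorphic to $Z$. $\square$

**Complexity analysis.** The cost of Step 1 and the size of $F$ are at most $N=(sd)^{k^{O(1)}}$. The substitutions in Step 2(b) change neither sizes nor degrees.

Let $d_r=\max(N,\max_j\deg Q_j^r)$, so that $d_{-1}=N$. The graph of $F+Q_j^{r-1}$ is obtained from that of $F$ by one substitution, and has size at most $d_{r-1}^2$. By Lemma 5.1(3), $\deg\Delta_j^r\le d_{r-1}^{\,k^{O(1)}}$ for every $j$. By Step 2(c),
$$\deg Q_{j-1}^r\le d_{r-1}+\max\bigl(\deg Q_j^r,\ 2\deg\Delta_j^r\bigr).$$
Iterating this over the $k$ values of $j$ gives
$$d_r\le k\,d_{r-1}+2\,d_{r-1}^{\,k^{O(1)}}\le d_{r-1}^{\,k^{c}}$$
for an absolute constant $c$. Thus $d_r\le N^{k^{c(r+1)}}\le(sd)^{k^{O(\ell)}}$ for all $r\le m$.

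Steps 2 and 3 therefore consist of $O(k\ell)$ elementary computations on inputs of size $(sd)^{k^{O(\ell)}}$. Their total cost, and the size of the formula for $\Lambda(Z)$, are at most $M=(sd)^{k^{O(\ell)}}$. Step 4 takes place in dimension $2\ell+3$ and costs $M^{2^{O(\ell)}}$. Since $k\ge2$, this is again $(sd)^{k^{O(\ell)}}$. $\square$

Together with Section 2.1, this proves the Main Result.

## 7. Scope and Practical Aspects

The topological arguments hold equally with integer coefficients. So the complex built in Step 4 also has the integral cohomology of $S$ in degrees up to $\ell$. The algorithm nests about $\ell$ general quantifier eliminations and is not meant for implementation. When $\ell$ is comparable to $k$ its bound is doubly exponential, so it does not settle whether all Betti numbers can be computed in singly exponential time.
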